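\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Normalized solutions: a short proof]{A short proof of existence and
mass concentration for slightly supercritical nonlinear Schr\"odinger
equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Yang and J.~Yang proved that, for $a$ below the critical coupling and $q$
slightly larger than $2$, the equation $-\Delta u+V(x)u=\mu u+a|u|^qu$ in
$\R^2$ with a trapping potential has two positive solutions of unit mass, and
that the one of mountain pass type concentrates as $q\to2_+$. We give a short
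proof of these results. A dilation removes the mass constraint, so that the
ordinary mountain pass theorem applies. Concentration is deduced from the
limit of $c_q^{(q-2)/2}$, where $c_q$ is the mountain pass level, and this
limit is computed with test functions independent of $q$. The argument also
determines the scale of the limiting profile and gives convergence in $H^1$
without passing to a subsequence.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about standing waves of the Schr\"odinger equation
\[
i\Psi_t=-\Delta\Psi+V(x)\Psi-a|\Psi|^q\Psi,\qquad (x,t)\in\R^2\times\R,
\]
with a trapping potential $V\ge0$ and an attractive interaction $a>0$. The
wave $\Psi=e^{-i\mu t}u(x)$ is a solution of unit mass when
\begin{equation}\label{P}
-\Delta u+V(x)u=\mu u+a|u|^qu\quad\text{in }\R^2,\qquad \int u^2=1 .
\end{equation}
Here and below, integrals are over $\R^2$ unless a domain is shown. Put
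\[
\|u\|^2=\int\big(|\nabla u|^2+Vu^2\big),\qquad
\cH=\{u\in H^1(\R^2):\|u\|<\infty\}.
\]
By a solution of \eqref{P} we mean a critical point of
\[
E_q(u)=\frac12\|u\|^2-\frac a{q+2}\int|u|^{q+2}
\qquad\text{on}\qquad S=\{u\in\cH:\|u\|_2=1\},
\]
with $\mu$ as its Lagrange multiplier.

The mass critical case $q=2$ is the Gross--Pitaevskii model. Let $Q\in H^1(\R^2)$
be the positive radial solution of $-\Delta Q+Q=Q^3$, and let
$a^*=\|Q\|_2^2$. Guo and Seiringer \cite{GS} showed that $\inf_SE_2$ is
attained exactly when $a<a^*$, and they described concentration and symmetry
breaking as $a\nearrow a^*$. The limit $q\to2_-$ with $a>a^*$ was treated by
Guo, Zeng and Zhou \cite{GZZ}.

For $q>2$ the energy is unbounded below on $S$. Jeanjean \cite{J} obtained a
mountain pass solution of the autonomous problem by adding a scaling variable
to the functional; see \cite{HT,IT} for developments of this idea. A trap can
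create a local minimizer as well, as in the work of Bellazzini and Jeanjean
\cite{BJ}. Yang and Yang \cite{YY} found both solutions of \eqref{P} for $q$
near $2$ and determined their behavior as $q\to2_+$; in \cite{YY2} they
considered ellipse-shaped potentials. Other methods have since been applied to
related problems: finite-dimensional reduction near critical points of $V$
\cite{GHLY,PPVV}, and the monotonicity trick with Morse index bounds
\cite{CJ}. Our purpose is to give a short proof of the three theorems of
\cite{YY}.

Throughout, $0<a<a^*$ and $2<q\le3$. The potential is locally Lipschitz, is of
class $C^1$ outside a finite set, and satisfies
\begin{itemize}
\item[$(V_1)$] $\inf V=0$, and $V(x)\to\infty$ as $|x|\to\infty$;
\item[$(V_2)$] $-2V-C_1\le x\cdot\nabla V\le C_2(V+1)$ for some $C_1,C_2>0$.
\end{itemize}
This is slightly weaker than the hypothesis of \cite{YY}, where $V\in C^1$ and
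the lower bound in $(V_2)$ is $-(q-1)V-C_1$.

Let $\varphi_q\in H^1(\R^2)$ be the positive radial solution of
$-\Delta u+\frac2qu=\frac2qu^{q+1}$, and set
\[
a_q^*=\|\varphi_q\|_2^q,\qquad \delta=\frac{q-2}2,\qquad
\tau_q^2=\Big(\frac{2a_q^*}{qa}\Big)^{1/\delta},\qquad
\ell_q=\frac\delta q\,\tau_q^2 .
\]
Let $A_q=\{u\in S:\|\nabla u\|_2^2\le\tau_q^2\}$, and write $u^t(x)=tu(tx)$.
Fix a nonnegative $\varphi\in S\cap C_c^\infty(\R^2)$ and a constant $C_0>0$,
and define $t_0,t_1>0$ by
\[
t_0^2\|\nabla\varphi\|_2^2=\ell_q/4,\qquad t_1=C_0\,2^{1/(q-2)^2}.
\]
Let $\Gamma_q$ be the set of continuous paths $\gamma:[0,1]\to S$ from
$\varphi^{t_0}$ to $\varphi^{t_1}$, and put
\[
c_q=\inf_{\gamma\in\Gamma_q}\max_{0\le s\le1}E_q(\gamma(s)).
\]
The set $A_q$ and the mountain pass level $c_q$ are those used in \cite{YY}.

\begin{Theorem}\label{thm1}
Assume $(V_1)$ and $(V_2)$. For all $q>2$ sufficiently close to $2$, problem
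\eqref{P} has two distinct positive solutions $u_q$ and $v_q$ with
\[
\|\nabla u_q\|_2^2<\tau_q^2,\qquad E_q(u_q)=\inf_{A_q}E_q,\qquad E_q(v_q)=c_q .
\]
\end{Theorem}

The model potentials are
\begin{itemize}
\item[$(V_e)$] $V(x)=\prod_{i=1}^n|x-x_i|^{p_i}$, where $n\ge1$ and all
$p_i\ge1$.
\end{itemize}
The only further property of them that we shall need is
\begin{itemize}
\item[$(V_3)$] $|\nabla V|\le C_3(V+1)$ for some $C_3>0$.
\end{itemize}

\begin{Corollary}\label{cor1}
Condition $(V_e)$ implies $(V_1)$--$(V_3)$. In particular,
Theorem~\ref{thm1} applies to these potentials.
\end{Corollary}

In the next two results, $u_q$ and $v_q$ are \emph{any} positive solutions with
the properties listed in Theorem~\ref{thm1}.

\begin{Theorem}\label{thm2}
Assume $(V_1)$ and $(V_2)$.
\begin{itemize}
\item[(i)] Every sequence $q_k\to2_+$ has a subsequence along which $u_{q_k}$
converges in $\cH$ to a minimizer of $E_2$ on $S$.
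\item[(ii)] $\|\nabla v_q\|_2\to\infty$ as $q\to2_+$.
\end{itemize}
\end{Theorem}

The subsequence in (i) is implicit in \cite{YY}, where the limit is obtained by
weak compactness. The whole family converges if $E_2$ has only one nonnegative
minimizer, but by \cite{GS} it may have several.

\begin{Theorem}\label{thm3}
Assume $(V_1)$--$(V_3)$, for instance $(V_e)$. There are points $y_q\in\R^2$
such that, as $q\to2_+$,
\[
\frac1{\|\nabla v_q\|_2}\,v_q\Big(\frac{x+y_q}{\|\nabla v_q\|_2}\Big)
\to\frac{Q(x)}{\|Q\|_2}\qquad\text{strongly in }H^1(\R^2).
\]
\end{Theorem}

This contains \cite[Theorem 1.3]{YY}, which gives, under $(V_e)$, convergence in
$L^2$ along subsequences to $\beta Q(\beta x)/\|Q\|_2$ for some $\beta>0$.

We keep the outline of \cite{YY}: the Gagliardo--Nirenberg barrier, the
Pohozaev bound, a comparison path in three pieces, an upper bound for $\mu$, and
rescaling by $\|\nabla v_q\|_2$. Compactness comes from the mass of the limiting
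profile, as in \cite{GS,GZZ,YY}. The proof is shorter for four reasons.

\begin{enumerate}
\item The constant $a_q^*$ is continuous in $q$ by convexity. Neither the
convergence nor the uniform decay of $\varphi_q$ is needed. The barrier then
bounds $u_q$ uniformly, which in \cite{YY} takes a separate blow-up argument.

\item The map $u\mapsto u(\|u\|_2\,\cdot)$ retracts $\cH\setminus\{0\}$ onto
$S$. Composing $E_q$ with it gives a functional without constraint. This is
Jeanjean's functional \cite{J} with $S\times\R$ read as polar coordinates in
$\cH$. In this form the mountain pass theorem in a Hilbert space replaces
Ghoussoub's minimax principle on manifolds \cite{Gh}, and the multiplier comes
from the chain rule.

\item The coefficient of the nonlinearity in the rescaled equation is
$a\|\nabla v_q\|_2^{2\delta}$. To control it we need only $c_q^{\,\delta}$, in
which constant factors and powers of $\delta$ disappear. A few lines
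(Proposition~\ref{level}) therefore replace the expansion $c_q=\ell_q+o(1)$,
the longest proof in \cite{YY}.

\item After a shift by a constant, $V-\mu$ is a single positive, slowly varying
potential. This removes the two cases and four subcases of
\cite[Section 5]{YY}, and Fatou's lemma gives $\beta=1$.
\end{enumerate}

We do not reprove the expansion just mentioned, or the refinements for
$V=|x|^p$ in \cite[Corollary 1.2]{YY}. No result of \cite{YY} is used below.

Section 2 lists the classical tools and introduces the unconstrained
functional. Theorems \ref{thm1} and \ref{thm2} are proved in Section 3. The
level $c_q$ is estimated in Section 4, and Theorem~\ref{thm3} is proved in
Section 5.

\section{Preliminaries}

We recall two standard facts. By $(V_1)$, $(\cH,\|\cdot\|)$ is a Hilbert space
which embeds continuously in $H^1(\R^2)$ and compactly in $L^r(\R^2)$ for
$2\le r<\infty$. Solutions of \eqref{P} are of class $C^2$, and nonnegative ones
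are positive by the strong maximum principle. Apart from these, we quote four
classical results.

\begin{itemize}
\item[(A)] (Weinstein \cite{W}.) For every exponent $q>0$ and all
$u\in H^1(\R^2)$,
\[
\int|u|^{q+2}\le\frac{q+2}{2a_q^*}\|\nabla u\|_2^q\,\|u\|_2^2 ,
\]
and the constant is sharp. Moreover
$a_2^*=a^*=\|\nabla Q\|_2^2=\frac12\int Q^4$.

\item[(B)] (Gidas--Ni--Nirenberg \cite{GNN}, Kwong \cite{K}.) Every nonzero
nonnegative solution in $H^1(\R^2)$ of $-\Delta u+u=u^3$ is a translate of $Q$.

\item[(C)] (Lions; see \cite[Lemma 1.21]{Wi}.) If $(w_k)$ is bounded in
$H^1(\R^2)$ and $\sup_y\int_{B_1(y)}w_k^2\to0$, then $w_k\to0$ in $L^4(\R^2)$.

\item[(D)] (Mountain pass theorem; see \cite[Theorem 4.3]{MW}.) Let $I$ be a
$C^1$ functional on a Banach space. Let $c=\inf_\gamma\max I\circ\gamma$, the
infimum being over all paths between two given points $e_0,e_1$, and suppose
that $c>\max\{I(e_0),I(e_1)\}$. If $\gamma_n$ are such paths with
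$\max I\circ\gamma_n\to c$, then there are points $z_n$ with
\[
I(z_n)\to c,\qquad I'(z_n)\to0,\qquad
\operatorname{dist}\big(z_n,\gamma_n([0,1])\big)\to0 .
\]
\end{itemize}

The letter $C$ denotes positive constants independent of $q$. We fix
$\zeta\in C_c^\infty(\R^2;[0,1])$ equal to $1$ near the origin, and put
$\Lambda=\|\varphi\|^2$. To let $q\to2$ in nonlinear terms we use the following
consequence of the mean value theorem:
\begin{equation}\label{power}
|s^q-s^2|\le(q-2)(1+s^4)\qquad(s\ge0,\ 2\le q\le3).
\end{equation}

\begin{Lemma}\label{const}
As $q\to2_+$, we have $a_q^*\to a^*$ and $\ell_q^{\,\delta}\to a^*/a$. In
particular, $\ell_q$, $\tau_q$ and $t_0$ tend to infinity.
\end{Lemma}

\begin{proof}
By (A) and scaling,
\[
\frac{q+2}{2a_q^*}=\sup\Big\{\int|u|^{q+2}:\|u\|_2=\|\nabla u\|_2=1\Big\}.
\]
This is a supremum of convex functions of $q$, and it is finite on $(0,\infty)$.
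Hence it is continuous there, and $a_q^*\to a^*$. It follows that
$\ell_q^{\,\delta}=(\delta/q)^\delta\,2a_q^*/(qa)\to a^*/a>1$.
\end{proof}

We now remove the constraint. Let $D_tu(x)=u(tx)$ for $t>0$. For
$u\in\cH\setminus\{0\}$ define
\[
Tu=D_{\|u\|_2}u,\qquad J(u)=E_q(Tu).
\]
Since $\|D_tu\|_2=\|u\|_2/t$, we have $\|Tu\|_2=1$ and $T\circ D_t=T$, and $T$ is
the identity on $S$. Thus $J\circ D_t=J$, and $J=E_q$ on $S$.

\begin{Lemma}\label{free}
The operators $D_t$ are bounded on $\cH$, locally uniformly in $t>0$. On
$\cH\setminus\{0\}$, the map $T$ is continuous and $J$ is of class $C^1$. For
$u\in S$ and $h\in\cH$,
\begin{equation}\label{dJ}
J'(u)h=E_q'(u)h-\mu(u)\int uh,
\end{equation}
where
$\mu(u)=\int(V+\frac12x\cdot\nabla V)u^2-\frac{2a}{q+2}\int|u|^{q+2}$, and
\begin{equation}\label{AR}
\delta\|u\|^2\le qJ(u)-J'(u)u+C_1/2 .
\end{equation}
\end{Lemma}

\begin{proof}
By $(V_2)$, $|x\cdot\nabla V|\le m(1+V)$ for some $m$. Integration along rays
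gives
\begin{equation}\label{rays}
1+V(x/t)\le\max\{t,1/t\}^m\,(1+V(x)).
\end{equation}
This bounds $D_t$. Since $C_c^\infty(\R^2)$ is dense in $\cH$, the map
$(u,t)\mapsto D_tu$ is then continuous, and so is $T$. Next,
$J(u)=F(u,\|u\|_2)$, where
\[
F(u,t)=E_q(D_tu)=\frac12\int|\nabla u|^2+\frac1{2t^2}\int V(x/t)u^2
-\frac a{(q+2)t^2}\int|u|^{q+2}.
\]
By \eqref{rays}, both $V(x/t)$ and its $t$-derivative are bounded by a multiple
of $1+V(x)$, locally uniformly in $t$. Hence $F$ is $C^1$ by dominated
convergence, and $\partial_tF(u,1)=-\mu(u)$. The chain rule gives \eqref{dJ}.
Taking $h=u$ there, we find
\[
qJ(u)-J'(u)u=\delta\|u\|^2+\frac12\int(2V+x\cdot\nabla V)u^2,
\]
and \eqref{AR} follows from $(V_2)$.
\end{proof}

By \eqref{dJ}, a critical point of $J$ lying on $S$ solves \eqref{P}. The
converse is the Pohozaev identity. It is part of the next lemma, which is not
needed for Theorem~\ref{thm1}.

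\begin{Lemma}\label{sol}
If $u$ is a positive solution of \eqref{P} with multiplier $\mu$, then $J'(u)=0$
and $\mu\le\Lambda$.
\end{Lemma}

\begin{proof}
By the equation, the vector field
\[
X=(x\cdot\nabla u)\nabla u
-x\Big(\frac12|\nabla u|^2+\frac12(V-\mu)u^2-\frac a{q+2}u^{q+2}\Big)
\]
has divergence $(\mu-V-\frac12x\cdot\nabla V)u^2+\frac{2a}{q+2}u^{q+2}$. Both
this function and $|X|/|x|$ are integrable. Integrating against $\zeta(x/R)$ and
letting $R\to\infty$, we get $\mu=\mu(u)$. So $J'(u)=0$ by \eqref{dJ}. Testing
\eqref{P} with $\varphi^2/u$ gives Picone's identity
\[
\mu+a\int u^q\varphi^2
=\|\varphi\|^2-\int\Big|\nabla\varphi-\frac\varphi u\nabla u\Big|^2 ,
\]
whence $\mu\le\Lambda$.
\end{proof}

\section{Existence}

Both solutions come from one barrier. By (A), every $u\in S$ satisfies
\begin{equation}\label{barrier}
E_q(u)\ge g_q\big(\|\nabla u\|_2^2\big)+\frac12\int Vu^2,\qquad
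g_q(s)=\frac s2\Big(1-\frac a{a_q^*}s^\delta\Big).
\end{equation}
On $[0,\tau_q^2]$ the function $g_q$ increases from $0$ to $\ell_q$. From now on
$q>2$ is taken sufficiently close to $2$.

\begin{Proposition}\label{min}
The infimum of $E_q$ on $A_q$ is attained at a positive solution of \eqref{P}.
Every minimizer $u$ satisfies $E_q(u)\le\Lambda/2$,
$\|\nabla u\|_2^2<\tau_q^2$ and $\|u\|\le C$.
\end{Proposition}

\begin{proof}
Fix $M$ with $(1-a/a^*)M>\Lambda$. By Lemma~\ref{const}, for $q$ near $2$ we have
$\Lambda<M<\tau_q^2$ and $g_q(M)>\Lambda/2$. So \eqref{barrier} and the
monotonicity of $g_q$ show that
\begin{equation}\label{bound}
u\in A_q,\quad E_q(u)\le\Lambda/2\quad\Longrightarrow\quad
\|\nabla u\|_2^2<M,\quad\int Vu^2\le\Lambda .
\end{equation}
Since $\varphi\in A_q$ and $E_q(\varphi)<\Lambda/2$, minimizing sequences are
bounded in $\cH$. By the compact embedding, $A_q$ is sequentially weakly closed
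and $E_q$ is sequentially weakly lower semicontinuous. Hence a minimizer $u$
exists, and $|u|$ is also one. By \eqref{bound}, every minimizer obeys the stated
bounds and is interior to $A_q$ in $S$. Thus $|u|$ solves \eqref{P}, and it is
positive.
\end{proof}

For the second solution we need an upper bound along dilations. If $h\in S$ is
supported in a closed ball $B$ centered at the origin, then so is $h^t$ for
$t\ge1$. Therefore
\begin{equation}\label{dil}
E_q(h^t)\le\frac{t^2}2\|\nabla h\|_2^2-\frac{a\,t^q}{q+2}\int|h|^{q+2}
+\frac12\max_BV\qquad(t\ge1).
\end{equation}

\begin{Proposition}\label{mp}
We have $c_q\ge\ell_q$, and \eqref{P} has a positive solution of energy $c_q$.
\end{Proposition}

\begin{proof}
As $q\to2_+$, the numbers $\ell_q$, $t_0$ and $t_1^{q-2}$ tend to infinity. So
\eqref{dil} gives
\[
E_q(\varphi^{t_0})\le\ell_q/8+C<\ell_q,\qquad E_q(\varphi^{t_1})<0 .
\]
The first endpoint lies in $A_q$. The second does not, because $E_q\ge0$ on
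$A_q$. Every path in $\Gamma_q$ therefore meets the set
$\{\|\nabla u\|_2^2=\tau_q^2\}$, and $c_q\ge\ell_q$ by \eqref{barrier}.

Now fix $q$. Take a smooth $\chi\ge0$ with $\chi=0$ on $[0,\frac14]$ and $\chi=1$
on $[\frac12,\infty)$. Define $I\in C^1(\cH)$ by
\[
I(u)=\chi(\|u\|_2)\big(J(u)-c_q\big),\qquad I(0)=0 .
\]
Every path $\gamma$ in $\cH$ from $\varphi^{t_0}$ to $\varphi^{t_1}$ has
$\max I\circ\gamma\ge0$, since either it passes through $0$ or
$T\circ\gamma\in\Gamma_q$. On the other hand, $I=E_q-c_q$ on $S$. So $I$ is
negative at both endpoints, and there are $\gamma_n\in\Gamma_q$ with
$\max I\circ\gamma_n\to0$. Replacing $\gamma_n$ by $|\gamma_n|$, we may assume
that these paths consist of nonnegative functions.

Apply (D) with $c=0$. The resulting points $z_n$ approach $\{u\in S:u\ge0\}$, so
$r_n:=\|z_n\|_2\to1$ and $\|z_n^-\|_2\to0$. In particular, $I=J-c_q$ near $z_n$
for large $n$. Put $f_n=Tz_n\in S$. The dilation invariance of $J$ gives
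$J'(f_n)=J'(z_n)\circ D_{1/r_n}$, and hence
\[
J(f_n)\to c_q,\qquad J'(f_n)\to0,\qquad\|f_n^-\|_2\to0 .
\]
By \eqref{AR}, $(f_n)$ is bounded in $\cH$, and then $\mu(f_n)$ is bounded. Along
a subsequence, $f_n\to v$ weakly in $\cH$ and strongly in $L^2\cap L^{q+2}$, with
$v\in S$ and $v\ge0$. Taking $u=f_n$ and $h=f_n-v$ in \eqref{dJ}, we obtain
$\langle f_n,f_n-v\rangle_\cH\to0$. Thus $f_n\to v$ in $\cH$, so that $J'(v)=0$
and $E_q(v)=c_q$. Therefore $v$ solves \eqref{P}, and it is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $u_q$ and $v_q$ from Propositions \ref{min} and \ref{mp}. They are distinct
because $E_q(u_q)\le\Lambda/2<\ell_q\le E_q(v_q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) The family $(u_q)$ is bounded in $\cH$ by Proposition~\ref{min}. By
\eqref{power}, $E_q\to E_2$ uniformly on bounded subsets of $\cH$. Any fixed
$u\in S$ belongs to $A_q$ for $q$ near $2$, so
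\[
E_2(u_q)=E_q(u_q)+o(1)\le E_q(u)+o(1)=E_2(u)+o(1).
\]
Hence $E_2(u_q)\to\inf_SE_2$. Along a subsequence, $u_{q_k}\to u_0$ weakly in
$\cH$ and strongly in $L^2\cap L^4$. Then $u_0\in S$, and $u_0$ is a minimizer by
lower semicontinuity. Finally, $E_2(u_{q_k})\to E_2(u_0)$ forces
$\|u_{q_k}\|\to\|u_0\|$, so the convergence is strong in $\cH$.

(ii) Let $\mu_q$ be the multiplier of $v_q$. By Lemma~\ref{sol} and (A),
\[
2\ell_q\le2c_q\le\|v_q\|^2=\mu_q+a\int v_q^{q+2}\le\Lambda+C\|\nabla v_q\|_2^q .
\]
The left side tends to infinity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Since all $p_i\ge1$, the function $V$ is locally Lipschitz. It is smooth away
from the points $x_i$, and $(V_1)$ is clear. On bounded sets, $(V_2)$ and $(V_3)$
hold because $\nabla V$ is bounded there. For large $|x|$ they follow from
$\nabla V=V\sum_ip_i(x-x_i)/|x-x_i|^2$, which gives $x\cdot\nabla V\ge0$ and
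$|\nabla V|\le CV/|x|$.
\end{proof}

\section{Energy estimates}

The blow-up analysis requires only the following rough information on $c_q$.

\begin{Proposition}\label{level}
As $q\to2_+$, we have $c_q^{\,\delta}\to a^*/a$.
\end{Proposition}

\begin{proof}
The lower bound follows from $c_q\ge\ell_q$ and Lemma~\ref{const}. For the upper
bound, fix a nonnegative $\psi\in S\cap C_c^\infty(\R^2)$. In this proof $C$ may
depend on $\psi$. The functions
\[
h_s=\frac{(1-s)\varphi+s\psi}{\|(1-s)\varphi+s\psi\|_2},\qquad0\le s\le1,
\]
are bounded in $H^1$ and supported in a fixed ball $B$. H\"older's inequality
gives $\int h_s^{q+2}\ge|B|^{-q/2}$. Hence, by \eqref{dil},
\begin{equation}\label{sides}
E_q(h_s^t)\le Ct^2-C^{-1}t^q\qquad(0\le s\le1,\ t\ge1).
\end{equation}

Join $\varphi^{t_0}$ to $\psi^{t_0}$ through the functions $h_s^{t_0}$, dilate
$\psi^{t_0}$ to $\psi^{t_1}$, and return to $\varphi^{t_1}$ through the functions
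$h_s^{t_1}$. By \eqref{sides}, the energy is at most $C\ell_q$ on the first piece
and is negative on the third. On the second piece, \eqref{dil} gives
\[
E_q(\psi^t)\le C+\frac{t^2}2\|\nabla\psi\|_2^2\Big(1-\frac{t^{2\delta}}{b_q}\Big)
\le C+Cb_q^{1/\delta},\qquad
b_q=\frac{(q+2)\|\nabla\psi\|_2^2}{2a\int\psi^{q+2}},
\]
because the bracket is negative when $t^2>b_q^{1/\delta}$. Therefore
$c_q\le C\max\{\ell_q,b_q^{1/\delta}\}$. Since $C^\delta\to1$,
\[
\limsup_{q\to2_+}c_q^{\,\delta}
\le\frac1a\max\Big\{a^*,\ \frac{2\|\nabla\psi\|_2^2}{\int\psi^4}\Big\}.
\]
Now let $\psi\to Q/\|Q\|_2$ in $H^1(\R^2)$. The last quotient tends to $a^*$ by
(A).
\end{proof}

\begin{Proposition}\label{grad}
We have $\limsup_{q\to2_+}a\|\nabla v_q\|_2^{q-2}\le a^*$.
\end{Proposition}

\begin{proof}
Lemma~\ref{sol} and \eqref{AR} give
$\|\nabla v_q\|_2^2\le(qc_q+C_1/2)/\delta\le Cc_q/\delta$. Raise this to the
power $\delta$, and use $(C/\delta)^\delta\to1$ and Proposition~\ref{level}.
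\end{proof}

\section{Blow-up analysis}

We show that Proposition~\ref{grad} forces any limiting profile to carry all the
mass.

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $\varepsilon_q=\|\nabla v_q\|_2^{-1}$, which tends to $0$ by
Theorem~\ref{thm2}. The assertion is that
\[
\inf_{y\in\R^2}\big\|\varepsilon_qv_q(\varepsilon_q(\cdot+y))-Q/\|Q\|_2\big\|_{H^1}\to0 .
\]
It suffices to prove this along a subsequence of an arbitrary sequence
$q\to2_+$, and we pass to subsequences without changing notation. Let $\mu_q$ be
the multiplier of $v_q$. For points $y_q$ to be chosen, set
\begin{gather*}
w_q(x)=\varepsilon_qv_q(\varepsilon_q(x+y_q)),\qquad
\theta_q=a\varepsilon_q^{2-q},\qquad\eta_q=(1+\Lambda)\varepsilon_q^2,\\
U_q(x)=\varepsilon_q^2\big(V(\varepsilon_q(x+y_q))+1+\Lambda-\mu_q\big).
\end{gather*}
Then $\|w_q\|_2=\|\nabla w_q\|_2=1$ and $\eta_q\to0$. By Proposition~\ref{grad}
we may assume that $\theta_q\to\theta\le a^*$. Equation \eqref{P} becomes
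\begin{equation}\label{resc}
-\Delta w_q+U_qw_q=\theta_qw_q^{q+1}+\eta_qw_q .
\end{equation}
Testing with $w_q$ and using \eqref{power}, we get
\begin{equation}\label{test}
1+\int U_qw_q^2=\theta\int w_q^4+o(1),
\end{equation}
and the right side is bounded. Since $\mu_q\le\Lambda$, we have $U_q>0$, and
$(V_3)$ gives $|\nabla\log U_q|\le C_3\varepsilon_q$. Consequently
\begin{equation}\label{slow}
U_q(x)/U_q(0)\to1\quad\text{locally uniformly, for any choice of }y_q.
\end{equation}

\emph{The limit equation.} By \eqref{test}, $\theta>0$ and $\|w_q\|_4$ is bounded
away from $0$. By (C) we can choose $y_q$ so that $\int_{B_1(0)}w_q^2$ is bounded
away from $0$. Then $w_q\to w$ weakly in $H^1$ and strongly in
$L^r_{\rm loc}$ for all $r<\infty$, where $w\ge0$ and $w\ne0$. By \eqref{test}
and \eqref{slow}, $U_q(0)$ is bounded. So $U_q$ converges locally uniformly to a
constant $\beta^2$, with $\beta\ge0$. Passing to the limit in \eqref{resc} with
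the help of \eqref{power}, we obtain
\[
-\Delta w+\beta^2w=\theta w^3 .
\]
If $\beta$ were $0$, testing with $\zeta(x/R)$ would give
\[
\theta\int w^3\zeta(x/R)\le R^{-1}\|w\|_2\|\Delta\zeta\|_2\to0\qquad(R\to\infty),
\]
contradicting $w\ne0$. Hence $\beta>0$. By (B), after adding a fixed vector to
all the $y_q$,
\[
w(x)=\beta\theta^{-1/2}Q(\beta x).
\]

\emph{The constants.} We have $1\ge\|w\|_2^2=a^*/\theta\ge1$. Thus $\theta=a^*$
and $\|w\|_2=1$. It follows that $w_q\to w$ in $L^2$, and by (A) also in $L^4$.
The identities for $Q$ in (A) give $\|\nabla w\|_2^2=\beta^2$ and
$a^*\int w^4=2\beta^2$. Weak convergence yields $\beta^2\le1$, while Fatou's
lemma in \eqref{test} yields $1+\beta^2\le2\beta^2$. Therefore $\beta=1$ and
$w=Q/\|Q\|_2$. Since $\|\nabla w_q\|_2=1=\|\nabla w\|_2$, the convergence is
strong in $H^1(\R^2)$.
\end{proof}

\end{document}
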